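\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert_\infty}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Mixed local-nonlocal operators]{Mixed local-nonlocal operators:
a short proof of existence and uniqueness for the Dirichlet problem}
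\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the exterior Dirichlet problem for the sum of the Laplacian and a
nonlocal operator with an arbitrary L\'evy kernel. Biswas and Modasiya proved
that in a Lipschitz domain it has exactly one viscosity solution, given by a
stochastic formula. We give a short proof of this theorem. The mollifications
of the stochastic solution are classical solutions, so any viscosity solution
can be compared with them straight from the definition. Sup-convolutions,
Alexandrov's theorem and the Jensen--Ishii lemma are not needed, and the sector
condition on the symbol can be dropped. As an application, we recover their
theorem on the difference of a subsolution and a supersolution.
\end{abstract}

\maketitle

\section{\bf Introduction}

This article concerns the Dirichlet problem for the mixed local-nonlocal
operator
\begin{equation}\label{E1.1}
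Lu(x)=\Delta u(x)+\int_{\Rd}\bigl(u(x+y)-u(x)
-\Ind_{\{|y|\le1\}}\,y\cdot\nabla u(x)\bigr)j(y)\D y .
\end{equation}
Our only assumption on the kernel is that $j\ge0$ and
$\int_{\Rd}(1\wedge|y|^2)j(y)\D y<\infty$. The operator $L$ generates the
L\'evy process $X=W+Y$. Here $W$ is a Brownian motion with generator $\Delta$,
and $Y$ is an independent L\'evy process with exponent
\[
\psi(\xi)=\int_{\Rd}\bigl(1-e^{i\xi\cdot y}
+\Ind_{\{|y|\le1\}}\,i\xi\cdot y\bigr)j(y)\D y .
\]
Thus $\Exp[e^{i\xi\cdot X_t}]=e^{-t(|\xi|^2+\psi(\xi))}$. We take $X_0=0$ and
right-continuous paths, and write $x+X$ for the process started at $x$.

Classical solutions for such operators are studied by Garroni and Menaldi
\cite{GM02}. For viscosity solutions see Barles and Imbert \cite{BI08}, and for
their link with exit problems see Bayraktar and Song \cite{BS18}. Like Biswas
and Modasiya \cite{BM}, we use the definition of Caffarelli and Silvestre
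\cite{CS09}. All functions are understood to be Borel measurable.

\begin{definition}\label{D1.1}
Let $D$ be open, and let $v:\Rd\to\mathbb{R}$ be bounded and upper
semicontinuous in $\bar D$. We call $v$ a \emph{viscosity subsolution} of
$Lv=f$ in $D$, and write $Lv\ge f$, if the following holds. Whenever
$N\subset D$ is open, $x\in N$, and $\varphi\in\cC^2(\bar N)$ satisfies
$\varphi\ge v$ in $N$ and $\varphi(x)=v(x)$, we have
\[
L(\varphi\Ind_N+v\Ind_{N^c})(x)\ge f(x).
\]
We call $v$ a \emph{supersolution}, and write $Lv\le f$, if $L(-v)\ge-f$.
A \emph{solution} is a function with both properties.
\end{definition}

We say that $D$ satisfies the \emph{exterior cone condition} if for each
$z\in\partial D$ there are a nonempty open cone $\Gamma$ with vertex $0$ and a
radius $\rho>0$ such that $z+(\Gamma\cap B_\rho)\subset D^c$. Every Lipschitz
domain has this property. Our aim is a simple proof of the following result.

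\begin{theorem}\label{T1.1}
Let $D\subset\Rd$ be a bounded open set satisfying the exterior cone condition.
Let $f\in\cC(\bar D)$ and $g\in\cC_b(D^c)$. Then the problem
\begin{equation}\label{E1.2}
Lu=-f\quad\text{in }D,\qquad u=g\quad\text{in }D^c,
\end{equation}
has exactly one viscosity solution in $\cC_b(\Rd)$. It is given by
\begin{equation}\label{E1.3}
u(x)=\Exp\Bigl[\int_0^{\tau_x}f(x+X_t)\D t+g(x+X_{\tau_x})\Bigr],
\qquad \tau_x=\inf\{t\ge0: x+X_t\notin D\}.
\end{equation}
\end{theorem}

This is \cite[Theorem~1.1]{BM}, where $D$ is Lipschitz and a further hypothesis
(A1) is imposed, namely the sector condition
$|\operatorname{Im}\psi(\xi)|\le C(|\xi|^2+\operatorname{Re}\psi(\xi))$.
In \cite{BM} the continuity of \eqref{E1.3} is obtained from the convergence of
exit times and exit positions, by means of the L\'evy system formula.
Uniqueness is deduced from the fact that the difference of two viscosity
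solutions is again one. That fact is proved along the lines of \cite{CC,CS09},
with sup- and inf-convolutions, convex envelopes and Alexandrov's theorem.
Recently Klimsiak, Rozkosz and S{\l}omi\'nski \cite[Theorem~4.8]{KRS} derived
the representation \eqref{E1.3} of a given viscosity solution for general
L\'evy operators. They mollify the viscosity solution, and they justify this
step by the nonlocal Jensen--Ishii lemma and the stability theorem of
\cite{BI08}.

We mollify the stochastic solution instead. The function \eqref{E1.3} satisfies
a mean value identity on small balls. This identity is linear and translation
invariant, so it passes to mollifications by Fubini's theorem. The
mollifications are therefore classical solutions, and they can serve as test
functions for any viscosity solution. We never have to compare two nonsmooth
functions. The only probabilistic tools are the strong Markov property,
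Blumenthal's zero-one law and Dynkin's formula.

The separate ingredients are known, and our contribution is the short route
through them. The mean value operators are those behind Dynkin's characteristic
operator \cite[Chapter~V]{Dyn65}. Grzywny, Kassmann and Le\.zaj
\cite[Lemma~3.1]{GKL}, following Bogdan and Byczkowski \cite{BB99}, combine that
operator with mollification to show that harmonic functions of unimodal L\'evy
processes are distributional solutions. Mollification is used in \cite{SV14}
and \cite[Lemma~4.5]{FR} to show that weak solutions are viscosity solutions.
Mollified solutions appear as comparison functions in Krylov's error estimates
for Bellman equations \cite{Kry00}. Our proof of continuity is the classical
one for Brownian motion; see \cite[Chapter~1]{CZ95}.

The remaining results of \cite{BM} (the ABP estimate, the principal eigenvalue,
the Faber--Krahn inequality and the symmetry theorems) are built on
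Theorem~\ref{T1.1} and on the next statement, and we do not revisit them. The
next statement is \cite[Theorem~1.2]{BM}. Its first part is the main step
towards uniqueness there, whereas here it is a by-product.

\begin{theorem}\label{T1.2}
Let $D$ be a bounded open set and $f_1,f_2\in\cC(D)$. Let $v,w$ be bounded
functions on $\Rd$, with $v$ upper and $w$ lower semicontinuous in $\bar D$.
\begin{enumerate}
\item[(i)] If $Lv\ge f_1$ and $Lw\le f_2$ in $D$, then $L(v-w)\ge f_1-f_2$
in $D$.
\item[(ii)] If $Lv\ge0$ in $D$, then $\sup_Dv\le\sup_{D^c}v$.
\end{enumerate}
\end{theorem}

The article is arranged in three further sections. Section~\ref{S2} contains a
maximum principle and the mean value operators. Theorem~\ref{T1.1} is proved in
Section~\ref{S3}, and Theorem~\ref{T1.2} in Section~\ref{S4}.

\section{Maximum principle and mean value inequalities}\label{S2}

In this section we prove a maximum principle (Lemma~\ref{L2.1}) and show that
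mean value inequalities imply viscosity inequalities (Lemma~\ref{L2.3}).

For a compact set $K$, let $\cT(K)$ be the class of bounded functions on $\Rd$
that are $\cC^2$ in a neighbourhood of $K$. We say that $\phi$ \emph{touches
$v$ from above at $x$} if $\phi\in\cT(\{x\})$, $\phi\ge v$ in $\Rd$ and
$\phi(x)=v(x)$. Definition~\ref{D1.1} is equivalent to requiring
$L\phi(x)\ge f(x)$ for all $x\in D$ and all such $\phi$. Indeed, the functions
$\varphi\Ind_N+v\Ind_{N^c}$ are of this kind, and replacing $\phi$ by $v$
outside a small ball around $x$ does not increase $L\phi(x)$. Since $\phi$
touches $v-\chi$ exactly when $\phi+\chi$ touches $v$, we get
\begin{equation}\label{E2.1}
Lv\ge f\ \text{ in }D,\quad\chi\in\cT(\bar D)
\qquad\Longrightarrow\qquad L(v-\chi)\ge f-L\chi\ \text{ in }D .
\end{equation}

\begin{lemma}[Maximum principle]\label{L2.1}
Let $D$ be a bounded open set. There is a nonnegative $h\in\cC_c^\infty(\Rd)$
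with $Lh\ge1$ in $D$. Moreover, if $U\subset D$ is open, $\delta\ge0$, and $v$
is a subsolution of $Lv=-\delta$ in $U$, then
\[
\sup_{\Rd}v\le\sup_{U^c}v+\delta\norm{h}.
\]
\end{lemma}

\begin{proof}
Let $\alpha^2=1+\int_{|y|>1}j(y)\D y$ with $\alpha>0$, and let $a=\inf_Dx_1$.
Choose a nonnegative $h\in\cC_c^\infty(\Rd)$ with $h(x)=e^{\alpha(x_1-a)}$
whenever $\dist(x,D)<2$. For $x\in D$, the bracket in \eqref{E1.1} with $u=h$
is nonnegative if $|y|\le1$, by convexity, and is at least $-h(x)$ if $|y|>1$.
Hence $Lh\ge\alpha^2h-(\alpha^2-1)h=h\ge1$ in $D$.

Let $\delta'>\delta$ and $m=\sup_{\Rd}(v+\delta'h)$. If
$m>\sup_{U^c}(v+\delta'h)$, then by upper semicontinuity $m$ is attained at
some $x\in U$. So $m-\delta'h$ touches $v$ from above at $x$, which gives the
contradiction $-\delta\le-\delta'Lh(x)\le-\delta'$. Therefore
$\sup_{\Rd}v\le m\le\sup_{U^c}v+\delta'\norm h$. Now let
$\delta'\downarrow\delta$.
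\end{proof}

Let $(\cF_t)$ be the usual augmented filtration of $X$. As is standard, exit
times from open sets are stopping times, and expectations such as \eqref{E1.3}
are Borel functions of $x$. We use three textbook facts; see
\cite[Sections~31 and~40]{Sato} and \cite[Chapter~19]{Kal02}.
\begin{itemize}
\item \emph{Strong Markov property.} For a finite stopping time $\sigma$, the
process $(X_{\sigma+t}-X_\sigma)_{t\ge0}$ has the law of $X$ and is independent
of $\cF_\sigma$.
\item \emph{Blumenthal's law.} Every event in $\bigcap_{t>0}\cF_t$ has
probability $0$ or $1$.
\item \emph{Dynkin's formula.} If $\phi\in\cC_c^2(\Rd)$ and $\sigma$ is a
stopping time with $\Exp[\sigma]<\infty$, then
\[
\Exp[\phi(x+X_\sigma)]=\phi(x)+\Exp\Bigl[\int_0^\sigma L\phi(x+X_t)\D t\Bigr].
\]
\end{itemize}

Put $\sigma_r=\inf\{t\ge0:|X_t|\ge r\}$. Right continuity gives $\sigma_r>0$.
Dynkin's formula for the function $h$ of Lemma~\ref{L2.1}, with $D=B_r$, gives
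$\Exp[\sigma_r\wedge t]\le\norm h$ for all $t$. Thus
$0<\Exp[\sigma_r]<\infty$. Define
\[
M_r\phi(x)=\Exp[\phi(x+X_{\sigma_r})],\qquad
G_r\phi(x)=\Exp\Bigl[\int_0^{\sigma_r}\phi(x+X_t)\D t\Bigr].
\]
Both operators are convolutions with finite positive measures. The measure of
$G_r$ is carried by $B_r$ and has mass $\Exp[\sigma_r]$. The next lemma extends
Dynkin's formula to our test functions. It is a form of the Ikeda--Watanabe
formula \cite{IW62}.

\begin{lemma}\label{L2.2}
Let $K$ be compact and $\phi\in\cT(K)$. Then $L\phi$ is continuous on $K$, and
\[
M_r\phi(x)=\phi(x)+G_rL\phi(x)\qquad\text{whenever }B_r(x)\subset K .
\]
\end{lemma}

\begin{proof}
For $\phi\in\cC_c^2(\Rd)$ these claims follow from dominated convergence and
Dynkin's formula. After subtracting such a function, we may assume that $\phi$
vanishes outside $V=\{z:\dist(z,K)>s\}$ for some $s>0$. On $K$ we then have
$L\phi(z)=\int_{|y|>s}\phi(z+y)j(y)\D y$. This is the convolution of a bounded
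function with an integrable one, so it is continuous. Furthermore, $\phi(x)=0$,
and $M_r\phi(x)$ and $G_rL\phi(x)$ are the integrals of $\phi$ against two
finite measures on the open set $V$. These measures agree on $\cC_c^2(V)$ by
Dynkin's formula, so they are equal.
\end{proof}

\begin{lemma}\label{L2.3}
Let $U$ be open and $f\in\cC(U)$, and let $v$ be bounded and upper
semicontinuous in $\bar U$. Suppose that for every $x\in U$ and all small
$r>0$,
\begin{equation}\label{E2.2}
v(x)\le M_rv(x)+G_rf(x).
\end{equation}
Then $Lv\ge-f$ in $U$ in the viscosity sense.
\end{lemma}

\begin{proof}
Let $\phi$ touch $v$ from above at $x\in U$. For small $r$, Lemma~\ref{L2.2}
gives
\[
G_r(L\phi+f)(x)=M_r\phi(x)-\phi(x)+G_rf(x)\ge M_rv(x)-v(x)+G_rf(x)\ge0 .
\]
Divide by $\Exp[\sigma_r]$ and let $r\to0$. Since $L\phi+f$ is continuous at
$x$, we obtain $L\phi(x)\ge-f(x)$.
\end{proof}

\section{Existence and uniqueness}\label{S3}

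In this section $D$, $f$, $g$ are as in Theorem~\ref{T1.1}, and $u$ is the
function defined on $\Rd$ by \eqref{E1.3}. We show that $u$ is continuous
(Lemma~\ref{L3.1}) and that it lies above every subsolution (Lemma~\ref{L3.2}).

Clearly $u=g$ in $D^c$. Fix $R>\diam D$. Then $\tau_x\le\sigma_R$ for all $x$,
so $u$ is well defined and bounded. By the strong Markov property,
\begin{equation}\label{E3.1}
u(x)=\Exp\Bigl[\int_0^\sigma f(x+X_t)\D t+u(x+X_\sigma)\Bigr]
\qquad\text{for every stopping time }\sigma\le\tau_x .
\end{equation}
Write $D_r=\{x:\dist(x,D^c)>r\}$. For $x\in D_r$ we have $\sigma_r\le\tau_x$,
and therefore
\begin{equation}\label{E3.2}
u=M_ru+G_rf\qquad\text{in }D_r .
\end{equation}

\begin{lemma}\label{L3.1}
The function $u$ is continuous in $\Rd$.
\end{lemma}

\begin{proof}
Taking $\sigma=\sigma_r\wedge t$ in \eqref{E3.1}, we find
\[
\sup_{x\in D_r}\bigl|u(x)-\Exp[u(x+X_t)]\bigr|
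\le t\norm f+2\norm u\,\Prob(\sigma_r<t)\longrightarrow0
\qquad\text{as }t\to0 .
\]
Since $X_t=W_t+Y_t$ has a density, $x\mapsto\Exp[u(x+X_t)]$ is the convolution
of a bounded function with an integrable one, and so is continuous. Hence $u$
is continuous in every $D_r$, and thus in $D$.

It remains to consider a point $z\in\partial D$. Let $\Gamma$ and $\rho$ be
given by the exterior cone condition. As $t\to0$ we have
$t\psi(\xi/\sqrt t)\to0$ by dominated convergence: the integrand tends to $0$,
and for $t\le1$ it is bounded by $(2+|\xi|^2)(1\wedge|y|^2)j(y)$. So
$X_t/\sqrt t$ converges in law to $W_1$. Since also $X_t\to0$,
\[
\liminf_{t\to0}\Prob(X_t\in\Gamma\cap B_\rho)\ge\Prob(W_1\in\Gamma)>0 .
\]
Hence the event that $X_{1/n}\in\Gamma\cap B_\rho$ for infinitely many $n$ has
positive probability. By Blumenthal's law it has probability one. On this event
there are arbitrarily small $t$ for which $z+X_t$ is an interior point of
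$D^c$. For each such $t$ we have $\tau_x\le t$ for all $x$ close enough to $z$.
Thus, almost surely, $\tau_x\to0$ and $x+X_{\tau_x}\to z$ as $x\to z$. The
random variable in \eqref{E1.3} is bounded by $\sigma_R\norm f+\norm g$, so
dominated convergence gives $u(x)\to g(z)=u(z)$.
\end{proof}

We now come to the key step.

\begin{lemma}\label{L3.2}
Suppose that $g$ has compact support. If $v$ is a subsolution of $Lv=-f$ in $D$
and $v\le g$ in $D^c$, then $v\le u$ in $\Rd$.
\end{lemma}

\begin{proof}
The function $u$ is continuous and has compact support. So $u$ on $\Rd$ and $f$
on $\bar D$ have a common modulus of continuity $\omega$. Let $\eta_\eps$ be a
smooth probability density supported in $B_\eps$. Put $u_\eps=u*\eta_\eps$ in
$\Rd$ and $f_\eps=f*\eta_\eps$ in $D_\eps$. The operators $M_r$ and $G_r$
commute with convolution, so \eqref{E3.2} gives
\[
u_\eps=M_ru_\eps+G_rf_\eps\qquad\text{in }D_{\eps+r},\text{ for every }r>0 .
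\]
Apply Lemma~\ref{L2.3} to $\pm u_\eps$. As $u_\eps$ is smooth and bounded, it
is its own test function, and we get $Lu_\eps=-f_\eps$ pointwise in $D_\eps$.
By \eqref{E2.1},
\[
L(v-u_\eps)\ge f_\eps-f\ge-\omega(\eps)\qquad\text{in }D_\eps .
\]
Now use Lemma~\ref{L2.1} with $U=D_\eps$, together with
$|u-u_\eps|\le\omega(\eps)$, to obtain
\[
\sup_{\Rd}(v-u)\le\sup_{\Rd\setminus D_\eps}(v-u)+(2+\norm h)\,\omega(\eps).
\]
The function $v-u$ is upper semicontinuous in $\bar D$ and nonpositive in
$D^c$, and the compact sets $\bar D\setminus D_\eps$ decrease to $\partial D$.
Hence the upper limit of the right-hand side as $\eps\to0$ is at most $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.1}]
By Lemma~\ref{L3.1} we have $u\in\cC_b(\Rd)$. By \eqref{E3.2} and
Lemma~\ref{L2.3}, applied to $\pm u$, it is a viscosity solution of
\eqref{E1.2}.

If $g$ has compact support, then Lemma~\ref{L3.2}, applied with the data
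$(f,g)$ and $(-f,-g)$, shows that every solution equals $u$. For general $g$,
take $\zeta\in\cC_c(\Rd)$ equal to $1$ near $\bar D$, and put
$\chi=(1-\zeta)g$, extended by $0$ in $D$. Then $\chi\in\cT(\bar D)$, and
$L\chi\in\cC(\bar D)$ by Lemma~\ref{L2.2}. If $v$ solves \eqref{E1.2}, then by
\eqref{E2.1} the function $v-\chi$ solves the same problem with the data
$(f+L\chi,\zeta g)$. Since $\zeta g$ has compact support, this determines
$v-\chi$, and hence $v$.
\end{proof}

\section{Difference of a subsolution and a supersolution}\label{S4}

In this section we prove the converse of Lemma~\ref{L2.3} and deduce
Theorem~\ref{T1.2} from it.

\begin{lemma}\label{L4.1}
Let $D$ be open and $f\in\cC(D)$. If $v$ is a subsolution of $Lv=-f$ in $D$,
then \eqref{E2.2} holds whenever $\overline{B_r(x)}\subset D$.
\end{lemma}

\begin{proof}
Write $B=B_r(x)$. Take a nonnegative $\zeta\in\cC_c(D)$ equal to $1$ near
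$\bar B$, and put $\chi=(1-\zeta)v\in\cT(\bar B)$. By \eqref{E2.1} we have
$L(\zeta v)\ge-(f+L\chi)$ in $B$, and $f+L\chi\in\cC(\bar B)$ by
Lemma~\ref{L2.2}. The function $\zeta v$ is bounded, upper semicontinuous in
$\Rd$ and compactly supported. It is therefore the decreasing limit of the
functions
\[
g_n(z)=\sup_{y\in\Rd}\bigl((\zeta v)(y)-n|z-y|\bigr),
\]
which belong to $\cC_c(\Rd)$. Apply Lemma~\ref{L3.2} in the ball $B$ with
exterior data $g_n$. At the centre of $B$ it gives
\[
v(x)\le M_rg_n(x)+G_r(f+L\chi)(x)=M_r(g_n+\chi)(x)+G_rf(x),
\]
where the equality comes from Lemma~\ref{L2.2}. Since $g_n+\chi\downarrow v$,
letting $n\to\infty$ yields \eqref{E2.2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.2}]
Apply Lemma~\ref{L4.1} to $v$ and to $-w$, and add the two inequalities.
Whenever $\overline{B_r(x)}\subset D$, this gives
\[
(v-w)(x)\le M_r(v-w)(x)+G_r(f_2-f_1)(x).
\]
Part (i) now follows from Lemma~\ref{L2.3}. Part (ii) is the case $U=D$,
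$\delta=0$ of Lemma~\ref{L2.1}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BI08}
G. Barles and C. Imbert:
Second-order elliptic integro-differential equations: viscosity solutions'
theory revisited,
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 25 (2008), 567--585.

\bibitem{BS18}
E. Bayraktar and Q. Song:
Solvability of Dirichlet problem with integro-differential operator,
arXiv:1602.06109.

\bibitem{BM}
A. Biswas and M. Modasiya:
Mixed local-nonlocal operators: maximum principles, eigenvalue problems and
their applications, arXiv:2110.06746.

\bibitem{BB99}
K. Bogdan and T. Byczkowski:
Potential theory for the $\alpha$-stable Schr\"odinger operator on bounded
Lipschitz domains, \emph{Studia Math.} 133 (1999), 53--92.

\bibitem{CC}
L. A. Caffarelli and X. Cabr\'e:
\emph{Fully Nonlinear Elliptic Equations},
Amer. Math. Soc. Colloq. Publ. 43, Providence, RI, 1995.

\bibitem{CS09}
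L. Caffarelli and L. Silvestre:
Regularity theory for fully nonlinear integro-differential equations,
\emph{Comm. Pure Appl. Math.} 62 (2009), 597--638.

\bibitem{CZ95}
K. L. Chung and Z. Zhao:
\emph{From Brownian Motion to Schr\"odinger's Equation},
Springer, Berlin, 1995.

\bibitem{Dyn65}
E. B. Dynkin: \emph{Markov Processes}, Vol.~I, Springer, Berlin, 1965.

\bibitem{FR}
X. Fern\'andez-Real:
Smooth approximations for fully nonlinear nonlocal elliptic equations,
arXiv:2303.16093.

\bibitem{GM02}
M. G. Garroni and J. L. Menaldi:
\emph{Second Order Elliptic Integro-Differential Problems},
Chapman \& Hall/CRC, Boca Raton, FL, 2002.

\bibitem{GKL}
T. Grzywny, M. Kassmann and {\L}. Le\.zaj:
Remarks on the nonlocal Dirichlet problem, arXiv:1807.03676.

\bibitem{IW62}
N. Ikeda and S. Watanabe:
On some relations between the harmonic measure and the L\'evy measure for a
certain class of Markov processes,
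\emph{J. Math. Kyoto Univ.} 2 (1962), 79--95.

\bibitem{Kal02}
O. Kallenberg:
\emph{Foundations of Modern Probability}, second edition,
Springer, New York, 2002.

\bibitem{KRS}
T. Klimsiak, A. Rozkosz and L. S{\l}omi\'nski:
Stability of solutions to semilinear exterior Dirichlet problems under
convergence of L\'evy symbols, arXiv:2610.07963.

\bibitem{Kry00}
N. V. Krylov:
On the rate of convergence of finite-difference approximations for Bellman's
equations with variable coefficients,
\emph{Probab. Theory Related Fields} 117 (2000), 1--16.

\bibitem{Sato}
K.-I. Sato:
\emph{L\'evy Processes and Infinitely Divisible Distributions},
Cambridge University Press, 1999.

\bibitem{SV14}
R. Servadei and E. Valdinoci:
Weak and viscosity solutions of the fractional Laplace equation,
\emph{Publ. Mat.} 58 (2014), 133--154.

\end{thebibliography}

\end{document}
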